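\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[height=22.5cm,width=16cm]{geometry}

\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\dist}{dist}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{theorem11}{Theorem 1.1}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\title{Momentum images in finite factors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We solve the Horn eigenvalue problem for an arbitrary quiver in an
arbitrary factor of type $\mathrm{II}_1$: up to closure, the spectra of the
momentum map are those which occur for matrices. No embeddability is
assumed. We also prove a non-abelian convexity theorem for finite factors.
\end{abstract}

\maketitle

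\section{Introduction}

We fix a factor $M$ of type $\mathrm{II}_1$ with tracial state $\tau$ and a
finite quiver $Q$ with vertices $1,\dots,m$. An arrow $a$ runs from $t(a)$
to $h(a)$, and oriented cycles are allowed. We also fix positive integers
$d=(d_1,\dots,d_m)$ with sum $n$ and pairwise orthogonal projections
$e_i\in M$ with $\tau(e_i)=d_i/n$. A \emph{representation} of $Q$ in $M$ is
an element $T=(T_a)$ of the Banach space
$\Rep(M):=\bigoplus_a e_{h(a)}Me_{t(a)}$. Let $G$ be the group of invertible
elements of $B:=\bigoplus_i e_iMe_i$ and let $U$ be the unitary group of
$B$. Then $G$ acts by $g\cdot T:=(gT_ag^{-1})$, and the action of $U$ has the
momentum map
\[
\mu(T):=\sum_a\,(T_aT_a^*-T_a^*T_a)\in B .
\]

The spectrum of a self-adjoint $x\in L^1(B,\tau)$ is recorded by
$\lambda(x)\in\bigoplus_iL^1(0,\tau(e_i))$, whose $i$-th component is the
non-increasing function with the same distribution as $xe_i$. Let $\Delta(M)$
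be the $L^1$-closure of $\{\lambda(\mu(T));\ T\in\Rep(M)\}$. For $k\ge1$ we
may write $M=M_{kn}(\mathbb C)\otimes N$ in such a way that the $e_i$ are
diagonal matrices. Then $\Rep(M)$ contains the space $\Rep_k$ of complex
representations with dimension vector $kd$, and we set
$\Delta_k:=\{\lambda(\mu(X));\ X\in\Rep_k\}$. The elements of $\Delta_k$ are
\emph{$k$-step functions}, i.e., their components are non-increasing and
constant between consecutive multiples of $1/kn$. For quivers without
oriented cycles, $\Delta_k$ is described by inequalities of Horn type in
\cite{BVW}.

If $Q$ consists of two arrows with a common head and distinct tails, then
determining $\Delta(M)$ is Horn's problem on the spectrum of a sum. Bercovici
and Li raised this problem for finite factors and solved it for those which
embed in an ultrapower of the hyperfinite factor (\cite{BL01,BL06}). The
embedding hypothesis was removed in \cite{BCDLT} by means of the combinatorics
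of the Littlewood--Richardson rule. Such a hypothesis cannot always be
removed: the version with matrix coefficients is equivalent to Connes'
embedding problem (\cite{CD08}), which has a negative answer (\cite{JNVWY}).
We settle the problem for all quivers.

\begin{theorem}\label{main}
The set $\Delta(M)$ is the closure of $\bigcup_k\Delta_k$. More precisely,
$\dist(\nu,\Delta(M))=\dist(\nu,\Delta_k)$ for every $k$-step function $\nu$.
\end{theorem}

For example, this determines the possible pairs of spectra of
$\sum_{a=1}^rT_a^*T_a$ and $\sum_{a=1}^rT_aT_a^*$ for fixed $r$, up to
closure. The proof uses no combinatorics and gives a short new proof of the
eigenvalue inequalities of \cite{BCDLT}.

A single $G$-orbit need not be approximable by matrices. Its momentum image is
nevertheless convex, and this has nothing to do with quivers. Let $B$ be any
finite direct sum of finite factors with a faithful normal finite trace $\tau$,
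and define $G$, $U$ and $\lambda$ as before. A \emph{potential} is a
norm-continuous plurisubharmonic function $f\colon G\to\mathbb R$ which
satisfies $f(ug)=f(g)$ for $u\in U$ and which admits self-adjoint elements
$\mu_f(g)\in L^1(B,\tau)$ with
\[
\left.\tfrac{d}{dt}\right|_0 f(e^{t\xi}g)=\tau(\mu_f(g)\,\xi)
\qquad\text{for all }g\in G\text{ and }\xi=\xi^*\in B .
\]
Let $\Delta(f)$ be the $L^1$-closure of $\{\lambda(\mu_f(g));\ g\in G\}$.

\begin{theorem}\label{convex}
For every potential $f$ the set $\Delta(f)$ is convex.
\end{theorem}

In finite dimensions, results of this kind are due to Kirwan \cite{Kir},
Mumford \cite{Ness} and Heinzner and Huckleberry \cite{HH}. One example is
$F_T(g):=\frac12\sum_a\|gT_ag^{-1}\|_2^2$, for which
$\mu_{F_T}(g)=\mu(g\cdot T)$. Another is $\log\|g_1\cdots g_mv\|$, where the
summands of $B$ act by commuting unital normal representations on a Hilbert
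space and $v\neq0$. Here $\mu_f$ is the tuple of marginal densities, so that
$\Delta(f)$ is the analogue of the entanglement polytope of \cite{WDGC}.

A \emph{subrepresentation} of $T$ is a projection $p\in B$ with $(1-p)T_ap=0$
for all $a$. Its dimension vector is $\dim p:=(\tau(pe_i))_i$. An integer
vector $\alpha$ is called \emph{generic} if every complex representation of
dimension $d$ has a subrepresentation of dimension $\alpha$. These vectors were
determined by Schofield \cite{Sch}.

\begin{theorem}\label{sub}
Let $\alpha$ be generic and $T\in\Rep(M)$.
\begin{enumerate}
\item The vector $\alpha/n$ lies in the closed convex hull of the dimension
vectors of the subrepresentations of $T$.
\item If $M$ has separable predual and property $\Gamma$, then for every
$\varepsilon>0$ there is a projection $p\in B$ with $\dim p=\alpha/n$ and
$\|(1-p)T_ap\|_2<\varepsilon$ for all $a$.
\end{enumerate}
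\end{theorem}

Collins and Dykema \cite{CD09} ask whether the Schubert problem attached to a
Horn triple is solvable in every finite von Neumann algebra. Theorem~\ref{sub}
gives solvability in ultrapowers of factors with property $\Gamma$
(Corollary~\ref{schubert}). We do not settle their question in general, and we
have not been able to remove property $\Gamma$ from part~(2).

\section{Outline of the proof}

To a potential $f$ we attach the number
\[
s(f):=\inf_{g\in G}\|\mu_f(g)\|_1 .
\]
By the polar decomposition, every value of $f$ is attained on a one-parameter
group $e^{t\xi}$, and there $f$ is convex. This will show that $s(f)$ is the
rate at which the infimum of $f$ over a ball of radius $R$ decreases.

If $f_z$ depends plurisubharmonically on $z\in\mathbb C$, then these infima are
subharmonic in $z$. Hence $s(f_z)$ is at least its mean over any circle with
center $z$. This inequality replaces the algebraic fact that a Zariski-closed
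set with interior points is everything.

Now suppose that all matrix representations admit a destabilizing filtration.
By Sard's theorem there is a matrix representation $X$ at which such a
filtration is transversal, so it survives small perturbations with
coefficients in $M$. Therefore $T+zX$ is unstable for $|z|$ large, whatever $T$
is. The mean value inequality carries this back to $z=0$.

For central weights this gives Theorem~\ref{sub}. Arbitrary spectra are treated
by shifting with a flag, as in \cite{Ness}. The shift by a fixed flag is linear
in the spectrum, and the mean value inequality provides one flag which serves
two given spectra at once. This gives convexity.

\section{The group of invertible elements}

Up to the end of section~\ref{families}, $B$ is any finite direct sum of finite
factors, whose units are denoted by $e_i$. Matrix algebras are allowed. For
self-adjoint $x,y\in L^1(B,\tau)$ we have
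\begin{equation}\label{orbit}
\|\lambda(x)-\lambda(y)\|_1=\inf_{u\in U}\|uxu^*-y\|_1 ,
\end{equation}
see \cite{HN}. The unbounded case follows from the bounded one by truncation.

For $g\in G$ let $\ell(g):=\log\max(\|g\|,\|g^{-1}\|)$. Then
$\ell(gg')\le\ell(g)+\ell(g')$, and $\ell(ue^\xi)=\|\xi\|$ for $u\in U$ and
$\xi=\xi^*$. The formula $\ell(g'g^{-1})$ defines a metric on $U\backslash G$.
Under $Ug\mapsto g^*g$ it becomes half of Thompson's metric on the positive
invertible elements. It is therefore complete and induces the norm topology
(\cite{Tho}).

A \emph{flag} $\mathcal F$ consists of a finite increasing chain of non-zero
projections ending with $e_i$ in each summand of $B$. Let
\[
\mathfrak p:=\{x\in B;\ xq=qxq\text{ for all }q\in\mathcal F\}
\]
and let $P$ be the group of units of this algebra. An element
$\theta=\sum_{q\in\mathcal F}c_qq$ with real coefficients is called
\emph{dominant} if $c_q\ge0$ whenever $q$ is not one of the $e_i$. For such a
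$\theta$ we put
\[
\beta_\theta(g):=\frac12\sum_{q\in\mathcal F}c_q\,\tau\bigl(\log(qg^*gq)\bigr),
\qquad \theta^g:=\sum_{q\in\mathcal F}c_q\,[gq].
\]
The logarithm is taken in $qBq$, and $[gq]=gq(qg^*gq)^{-1}qg^*$ is the range
projection of $gq$. The projections $[gq]$ form a flag with the same traces as
$\mathcal F$. Hence $\theta^g$ is unitarily equivalent to $\theta$.

\begin{lemma}\label{flag}
Let $\theta$ be dominant.
\begin{enumerate}
\item $\beta_\theta$ is a potential, and $\mu_{\beta_\theta}(g)=\theta^g$.
\item $|\beta_\theta(g'g)-\beta_\theta(g)|\le\|\theta\|_1\,\ell(g')$ for
$g,g'\in G$.
\item If $y\in P$ and $\xi=\xi^*$ commutes with $\mathcal F$, then
$\beta_\theta(e^\xi y)=\tau(\theta\xi)+\beta_\theta(y)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $z\mapsto g(z)\in G$ be holomorphic, $x:=gq$ and $A:=x^*x$. Then
$\partial_z\tau(\log A)=\tau(A^{-1}x^*x')$ and
\[
\partial_{\bar z}\partial_z\,\tau(\log A)=\tau\bigl(A^{-1}x'^*(1-[x])\,x'\bigr)\ge0 .
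\]
This vanishes if $q=e_i$. So $\beta_\theta$ is plurisubharmonic. The derivative
of $\frac12\tau(\log(qg^*e^{2t\xi}gq))$ at $t=0$ is $\tau([gq]\xi)$. This proves
(1), and (2) follows by integration after writing $g'=ue^\xi$. For (3) note that
$e^\xi yq=(e^\xi q)(qyq)$ and use the multiplicativity of the Fuglede--Kadison
determinant of $qBq$ (\cite{FK}).
\end{proof}

The next statement is a case of the operator Fej\'er--Riesz theorem
(\cite{WM,Ros}). We include the proof because the factor has to lie in $G$.

\begin{proposition}\label{factor}
Let $H$ be a trigonometric polynomial with coefficients in $B$ which is positive
and invertible on the unit circle. Then there is a polynomial $g$ with
coefficients in $B$ such that $g(z)\in G$ for $|z|\le1$ and $g^*g=H$ on the
circle.
\end{proposition}

\begin{proof}
Let $B$ act on a Hilbert space $\mathcal H$. The Toeplitz operator $\mathcal T$
with symbol $H$ on the $\mathcal H$-valued Hardy space is positive and
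invertible, and it commutes with $B'$. For constant $v\in\mathcal H$ we
therefore have $\mathcal T^{-1}v=\sum_{j\ge0}z^ja_jv$ with $a_j\in B$, where
$a_0$ is positive and invertible. Let $a:=\sum_j a_jz^j$. The equation
$\mathcal T(av)=v$ says that $Ha=b^*$ on the circle for a polynomial $b$ with
coefficients in $B$ and $b(0)=1$.

Thus $a=H^{-1}b^*$ is continuous on the circle and extends holomorphically to
the disc. The holomorphic function $ba$ has the self-adjoint boundary values
$bH^{-1}b^*$, so it is constant and equal to $a_0$. Since $B$ is finite, the
right invertible elements $b(z)$, $|z|\le1$, are invertible. Now
$bH^{-1}b^*=a_0$ gives $H=b^*a_0^{-1}b$, and we take $g:=a_0^{-1/2}b$.
\end{proof}

\section{One-parameter subgroups}

Let $f$ be a potential. For $\xi=\xi^*$ the subharmonic function
$z\mapsto f(e^{z\xi}g)$ depends only on the real part of $z$. Consequently
$t\mapsto f(e^{t\xi}g)$ is convex. Note also that $\mu_f(ug)=u\mu_f(g)u^*$ for
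$u\in U$. For $R>0$ let
\[
m_R(f):=\inf\{f(g);\ \ell(g)\le R\}.
\]
For finite-dimensional Riemannian versions of the following formula we refer to
\cite{KLM,HiSa}.

\begin{proposition}\label{slope}
We have $m_R(f)\le f(1)-s(f)R$ for all $R>0$, and
\[
\lim_{R\to\infty}m_R(f)/R=-s(f).
\]
\end{proposition}

\begin{proof}
Let $g_0\in G$ and $\ell(g)\le R$. Write $g=ue^\xi g_0$. Then
$\|\xi\|\le R+\ell(g_0)$, and convexity gives
\begin{equation}\label{lower}
m_R(f)\ge f(g_0)-\|\mu_f(g_0)\|_1\,(R+\ell(g_0)).
\end{equation}
Hence $\liminf m_R(f)/R\ge-s(f)$, and only the first assertion remains. It is
clear if $s(f)=0$.

Otherwise let $0<c<c+\varepsilon<s(f)$. The function $\varphi:=f+c\ell$ is
continuous on the complete ball $\{\ell\le R\}\subset U\backslash G$. By
\eqref{lower} it is bounded below there. Ekeland's variational principle
(\cite{Eke}) yields a point $g$ of the ball with $\varphi(g)\le\varphi(1)$ and
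\[
\varphi(g')\ge\varphi(g)-\varepsilon\,\ell(g'g^{-1})
\qquad\text{whenever }\ell(g')\le R .
\]
If $\ell(g)<R$, we may insert $g'=e^{t\xi}g$ for small $|t|$ and obtain
$\|\mu_f(g)\|_1\le c+\varepsilon$. This contradicts the choice of $c$. Thus
$\ell(g)=R$ and $f(g)\le f(1)-cR$. Now let $c$ tend to $s(f)$.
\end{proof}

Since $m_R(f)$ is concave in $f$, we obtain

\begin{corollary}\label{sconvex}
$s((1-t)f_0+tf_1)\le(1-t)s(f_0)+ts(f_1)$ for potentials $f_0,f_1$ and
$0\le t\le1$. \qed
\end{corollary}

\section{Holomorphic families}\label{families}

The main tool of this paper is the following inequality. Its proof is a minimum
principle in the sense of Kiselman \cite{Kis}, obtained by factorization as in
the interpolation theory of Coifman and Semmes \cite{CS}.

\begin{proposition}\label{mean}
Let $(z,g)\mapsto f_z(g)$ be continuous and plurisubharmonic on
$\mathbb C\times G$, and assume that every $f_z$ is a potential. Then
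$z\mapsto s(f_z)$ is a Borel function, and
\[
s(f_{z_0})\ge\int s(f_{z_0+r\zeta})\,d\zeta
\qquad\text{for all }z_0\in\mathbb C,\ r>0,
\]
where $d\zeta$ is the normalized arc length on the unit circle.
\end{proposition}

\begin{proof}
The function $z\mapsto m_R(f_z)$ is an infimum of continuous functions and hence
upper semicontinuous. So $s(f_z)$ is Borel by Proposition~\ref{slope}. We may
assume $z_0=0$ and $r=1$.

Let $\varphi$ be a continuous function on the circle with
$\varphi(\zeta)>m_R(f_\zeta)$. By compactness there are a partition of the
circle into finitely many arcs and elements $H_j\in B$ with
$e^{-2R}\le H_j\le e^{2R}$ such that $f_\zeta(H_j^{1/2})<\varphi(\zeta)$ on the
$j$-th arc. The convex hull $K$ of the $H_j$ is compact. Therefore
$f_\zeta(H^{1/2})$ is bounded and uniformly continuous for $|\zeta|=1$ and
$H\in K$. We join neighboring values $H_j$ linearly on very short arcs and then
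pass to a Fej\'er mean. This produces a $K$-valued trigonometric polynomial $H$
with
\[
\int f_\zeta\bigl(H(\zeta)^{1/2}\bigr)\,d\zeta<\int\varphi\,d\zeta .
\]
Let $g$ be as in Proposition~\ref{factor}. The maximum principle for $g$ and
$g^{-1}$ gives $\ell(g(0))\le R$. On the circle $g\in UH^{1/2}$, and
$z\mapsto f_z(g(z))$ is subharmonic. Hence
$m_R(f_0)\le f_0(g(0))<\int\varphi\,d\zeta$.

Taking the infimum over $\varphi$ and using Proposition~\ref{slope}, we get
\[
m_R(f_0)\le\int m_R(f_\zeta)\,d\zeta
\le\int f_\zeta(1)\,d\zeta-R\int s(f_\zeta)\,d\zeta .
\]
Divide by $R$ and let $R\to\infty$.
\end{proof}

\section{Semistable representations}

We return to the quiver. The function $(T,g)\mapsto F_T(g)$ is half the squared
norm of a holomorphic map into a Hilbert space, so it is plurisubharmonic.

Write $M=M_{kn}(\mathbb C)\otimes N$ as in the introduction. A subscript $k$
denotes the intersection with $M_{kn}(\mathbb C)$. Let $\mathcal F$ be a flag of
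diagonal matrices. Then $\Rep(M)=\Rep_k\otimes N$ and
$\mathfrak p=\mathfrak p_k\otimes N$. For a real diagonal matrix $\xi$ let
\[
L(\xi):=\{Y\in\Rep_k;\ e^{t\xi}\cdot Y\text{ is bounded for }t\ge0\}.
\]
This is a coordinate subspace of $\Rep_k$, so only finitely many different
$L(\xi)$ occur.

\begin{proposition}\label{transfer}
Let $\theta$ be dominant and let $\xi$ be a real diagonal matrix with
$\|\xi\|\le1$. If $P_k\cdot L(\xi)$ has positive Lebesgue measure in $\Rep_k$,
then
\[
s(F_T+\beta_\theta)\ge-\tau(\theta\xi)\qquad\text{for every }T\in\Rep(M).
\]
\end{proposition}

\begin{proof}
Let $\Omega:=P\cdot(L(\xi)\otimes N)$. First assume $T\in\Omega$, say
$y\cdot T\in L(\xi)\otimes N$ with $y\in P$. Then $F_T(e^{t\xi}y)$ is bounded
for $t\ge0$. By Lemma~\ref{flag} there is a constant $C$ with
\[
m_{t+\ell(y)}(F_T+\beta_\theta)\le C+t\,\tau(\theta\xi).
\]
So the assertion follows from Proposition~\ref{slope}.

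By Sard's theorem the action map $P_k\times L(\xi)\to\Rep_k$ has a regular point.
By equivariance we may take it to be of the form $(1,X)$. This means that
\[
\mathfrak p_k\oplus L(\xi)\to\Rep_k,\qquad (x,Y)\mapsto[x,X]+Y,
\]
is surjective. Its tensor product with the identity of $N$ has a bounded right
inverse, and it is the derivative at $(0,X)$ of the map
\[
\mathfrak p\oplus(L(\xi)\otimes N)\to\Rep(M),\qquad (x,Y)\mapsto e^x\cdot Y .
\]
By the inverse function theorem $\Omega$ contains a norm neighborhood of $X$.

Now let $T$ be arbitrary. Since $\Omega$ is stable under scalar multiplication,
it contains $T+zX=z(X+T/z)$ for all sufficiently large $|z|$. Apply
Proposition~\ref{mean} to $f_z:=F_{T+zX}+\beta_\theta$ and a large circle with
center $0$.
\end{proof}

For the rest of this section let $\mathcal F=\{e_1,\dots,e_m\}$ and
$\theta=\sum_i\theta_ie_i$. Then $P=G$, $\theta^g=\theta$ and
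$\beta_\theta(e^\xi)=\tau(\theta\xi)$ for all $\xi=\xi^*\in B$. Let $M^\omega$ be
the tracial ultrapower with respect to a free ultrafilter on $\mathbb N$. We may
regard $T\in\Rep(M)$ as a representation in $M^\omega$.

\begin{lemma}\label{descent}
The function $p\mapsto\tau(\theta p)$ on the subrepresentations of $T$ in
$M^\omega$ attains its maximum at a projection which lies in $M$.
\end{lemma}

\begin{proof}
Call a sequence of projections $p_j\in B$ almost invariant if
$\|(1-p_j)T_ap_j\|_2\to0$ for all $a$. The limits of
$(\tau(\theta p_j),\tau(p_j))$ along such sequences form a compact subset of
$\mathbb R^2$. It equals the set of pairs $(\tau(\theta p),\tau(p))$, where $p$
is a subrepresentation in $M^\omega$. Let $(\delta,\rho)$ be its lexicographically
largest element.

Suppose that $p$ and $p'$ both realize $(\delta,\rho)$ in $M^\omega$. Then
$p\wedge p'$ and $p\vee p'$ are subrepresentations. Since $\theta$ is central in
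$B^\omega$, we have
$\tau(\theta(p\wedge p'))+\tau(\theta(p\vee p'))=2\delta$. Both terms therefore
equal $\delta$. This forces $\tau(p\vee p')\le\rho$, i.e., $p=p'$.

It follows that an almost invariant sequence with limit $(\delta,\rho)$ is Cauchy
in $\|\cdot\|_2$, for otherwise two subsequences would define different
projections in $M^\omega$. Its limit is the required subrepresentation.
\end{proof}

We can now extend King's criterion \cite{King} to finite factors. The
destabilizing subobject is extracted from normalized logarithms, in the manner of
Uhlenbeck--Yau \cite{UY} and Simpson \cite{Sim}.

\begin{theorem}\label{king}
For every $T\in\Rep(M)$ we have
\[
\inf_{g\in G}\|\mu(g\cdot T)+\theta\|_1=\max_p\,\tau\bigl(\theta(2p-1)\bigr),
\]
where $p$ runs through the subrepresentations of $T$ in $M$.
\end{theorem}

\begin{proof}
The left hand side is $s:=s(f)$ for $f:=F_T+\beta_\theta$. If $p$ is a
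subrepresentation, then $F_T(e^{t(1-2p)})$ is bounded for $t\ge0$. Hence
$s\ge\tau(\theta(2p-1))$ by Proposition~\ref{slope}.

Conversely, for $R\in\mathbb N$ the same proposition gives self-adjoint
contractions $\xi_R\in B$ with
\[
F_T(e^{R\xi_R})+R\,\tau(\theta\xi_R)\le f(1)+1-sR .
\]
Thus $F_T(e^{R\xi_R})=O(R)$, and $\xi:=(\xi_R)\in B^\omega$ satisfies
$\tau(\theta\xi)\le-s$. For $t<t'$ we have
\[
\bigl\|1_{[t',\infty)}(\xi_R)\,T_a\,1_{(-\infty,t]}(\xi_R)\bigr\|_2
\le e^{-R(t'-t)}\,\|e^{R\xi_R}T_ae^{-R\xi_R}\|_2\longrightarrow0 .
\]
Therefore $\varphi'(\xi)T_a\varphi(\xi)=0$ for continuous functions $\varphi$ and
$\varphi'$ supported in $(-\infty,t]$ and $[t',\infty)$, respectively. So every
$p_t:=1_{(-\infty,t]}(\xi)$ is a subrepresentation in $M^\omega$. Since
$\xi=\frac12\int_{-1}^1(1-2p_t)\,dt$, one of them satisfies
$\tau(\theta(2p_t-1))\ge s$. Lemma~\ref{descent} completes the proof.
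\end{proof}

\begin{proof}[Proof of Theorem~\ref{sub}]
Let $k=1$ and let $p_\alpha$ be a diagonal projection with
$\dim p_\alpha=\alpha/n$. The space $L(1-2p_\alpha)$ consists of the matrix
representations which have $p_\alpha$ as a subrepresentation. Since $\alpha$ is
generic, $G_1\cdot L(1-2p_\alpha)=\Rep_1$. Proposition~\ref{transfer} and
Theorem~\ref{king} give
\[
\max_p\tau(\theta p)\ge\sum_i\theta_i\alpha_i/n
\qquad\text{for all }(\theta_i)\in\mathbb R^m .
\]
This is equivalent to (1).

For (2) let $\delta>0$. Choose subrepresentations $p_1,\dots,p_l$ and a convex
combination $\sum_jt_j\dim p_j$ within $\delta$ of $\alpha/n$. Property $\Gamma$
implies that $M'\cap M^\omega$ is diffuse (\cite{Dix}). It therefore contains
projections $z_j$ with sum $1$ and $\tau(z_j)=t_j$. As $M$ is a factor,
$\tau(z_jx)=t_j\tau(x)$ for $x\in M$. Hence $\sum_jz_jp_j$ is a subrepresentation
in $M^\omega$ of dimension $\sum_jt_j\dim p_j$.

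Represent it by projections in $B$, and enlarge or diminish these in each summand
of $B$ until their dimension vector is $\alpha/n$. Along $\omega$ this changes
them by $O(\delta^{1/2})$ in $\|\cdot\|_2$. Since $\delta$ is arbitrary, (2)
follows.
\end{proof}

\begin{corollary}\label{schubert}
Let $I^1,\dots,I^b$ be $r$-element subsets of $\{1,\dots,D\}$, written
$I^j=\{i^j_1<\dots<i^j_r\}$, whose Schubert varieties have a common point for all
complete flags in $\mathbb C^D$. Let $M$ have separable predual and property
$\Gamma$. Then for all chains of projections $q^j_1\le\dots\le q^j_r$ in
$M^\omega$ with $\tau(q^j_l)=i^j_l/D$ there is a projection $p\in M^\omega$ with
\[
\tau(p)=r/D\qquad\text{and}\qquad\tau(p\wedge q^j_l)\ge l/D
\quad\text{for all }j,l .
\]
\end{corollary}

\begin{proof}
Let $Q$ be the star with $b$ legs of length $r$, oriented towards the center. Let
$d$ and $\alpha$ have the values $D$ and $r$ at the center, and $i^j_l$ and $l$ at
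the $l$-th vertex of the $j$-th leg. By assumption every complex representation
with injective arrows has a subrepresentation of dimension $\alpha$. These
representations are dense and Grassmannians are compact, so $\alpha$ is generic.

The inclusions between the given projections define a representation in the
ultrapower of an amplification of $M$, which again has property $\Gamma$. Apply
Theorem~\ref{sub}(2) to the terms of a representing sequence, with
$\varepsilon\to0$. The component at the center of the resulting
subrepresentation is the required $p$.
\end{proof}

\section{Shifting}

We now allow arbitrary flags. For a fixed flag, $\theta\mapsto\beta_\theta$ and
$\theta\mapsto\lambda(-\theta)$ respect convex combinations of dominant elements.
Moreover, finitely many tuples of non-increasing functions of the form
$\lambda(x)$ can be approximated in $L^1$ by tuples $\lambda(-\theta)$ which all
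belong to one sufficiently fine flag.

\begin{proof}[Proof of Theorem~\ref{convex}]
Let $\lambda_0,\lambda_1\in\Delta(f)$ and $\varepsilon>0$. Choose a flag and
dominant elements $\theta_0,\theta_1$ with
$\|\lambda_j-\lambda(-\theta_j)\|_1<\varepsilon$. By \eqref{orbit} and the
equivariance of $\mu_f$ there are $w_0,w_1\in G$ with
$\|\mu_f(w_j)+\theta_j\|_1<\varepsilon$. Write $w_1w_0^{-1}=e^{i\eta}e^{\xi}$ with
self-adjoint $\eta,\xi\in B$, and put $w(z):=e^{iz\eta}e^{z\xi}w_0$. For dominant
$\theta$ the family
\[
f^\theta_z(g):=f(gw(z))+\beta_\theta(g)
\]
satisfies the hypotheses of Proposition~\ref{mean}. Its momentum map is
$\mu_f(gw(z))+\theta^g$.

The functions $s_j(z):=s(f_z^{\theta_j})$ are non-negative and satisfy
$s_j(j)<\varepsilon$. Integrating Proposition~\ref{mean} over the radius gives
\[
\int_{|z|<1}(s_0+s_1)\le\int_{|z|<1}s_0+\int_{|z-1|<2}s_1<5\pi\varepsilon
\]
with respect to area measure. So there is a $z$ with
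$s_0(z)+s_1(z)<5\varepsilon$.

Let $0\le t\le1$ and $\theta:=(1-t)\theta_0+t\theta_1$. By
Corollary~\ref{sconvex} we have $s(f^\theta_z)<5\varepsilon$. Since $\theta^g$ is
unitarily equivalent to $\theta$, formula \eqref{orbit} gives
$\dist(\lambda(-\theta),\Delta(f))<5\varepsilon$. Hence $(1-t)\lambda_0+t\lambda_1$
is within $6\varepsilon$ of the closed set $\Delta(f)$.
\end{proof}

For the main theorem we need the following form of the finite-dimensional
Hilbert--Mumford criterion. We use the notation of Proposition~\ref{transfer}.

\begin{lemma}\label{HM}
Let $\theta$ be dominant for a flag of diagonal matrices in $B_k$ and let
$c:=\dist(\lambda(-\theta),\Delta_k)$. For every $X\in\Rep_k$ there is a real
diagonal matrix $\xi$ with
\[
\|\xi\|\le1,\qquad\tau(\theta\xi)\le-c,\qquad X\in P_k\cdot L(\xi).
\]
\end{lemma}

\begin{proof}
Consider $f:=F_X+\beta_\theta$ as a potential on $G_k$. By \eqref{orbit} we have
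$s(f)\ge c$. Proposition~\ref{slope} and compactness give self-adjoint
contractions $\xi_R\in B_k$ with $f(e^{R\xi_R})\le f(1)-cR$. By convexity
$f(e^{t\xi_R})\le f(1)-ct$ for $0\le t\le R$. A limit point $\xi'$ of the $\xi_R$
therefore satisfies
\begin{equation}\label{ray}
F_X(e^{t\xi'})+\beta_\theta(e^{t\xi'})\le f(1)-ct\qquad\text{for all }t\ge0 .
\end{equation}

Write $\xi'=u^*\xi_0u$ with $u\in U_k$ and $\xi_0$ diagonal. The elements
$x\in G_k$ for which $e^{t\xi_0}xe^{-t\xi_0}$ converges in $G_k$ as $t\to\infty$
form a parabolic subgroup containing the diagonal torus. So does $P_k$. By the
Bruhat decomposition $u=xwy$ with such an $x$, a permutation matrix $w\in G_k$
and $y\in P_k$. Put $\xi:=w^{-1}\xi_0w$. Then
\[
e^{t\xi'}=g_t\,e^{t\xi}y,\qquad g_t:=u^*e^{t\xi_0}xe^{-t\xi_0}w,
\]
and $\ell(g_t)$ is bounded for $t\ge0$.

Lemma~\ref{flag} gives $\beta_\theta(e^{t\xi'})=t\,\tau(\theta\xi)+O(1)$. As
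$F_X\ge0$, inequality \eqref{ray} implies $\tau(\theta\xi)\le-c$. It also implies
$\|e^{t\xi}\cdot(y\cdot X)\|_2^2=O(t)$. The matrix entries of
$e^{t\xi}\cdot(y\cdot X)$ are constant multiples of exponentials in $t$, so they
are bounded. This means $y\cdot X\in L(\xi)$.
\end{proof}

We restate and prove the main theorem.

\begin{theorem11}
The set $\Delta(M)$ is the closure of $\bigcup_k\Delta_k$. More precisely,
$\dist(\nu,\Delta(M))=\dist(\nu,\Delta_k)$ for every $k$-step function $\nu$.
\end{theorem11}

\begin{proof}
Let $\mathcal F$ be a complete flag of diagonal matrices in $B_k$. There is a
dominant $\theta$ with $\lambda(-\theta)=\nu$. Put $c:=\dist(\nu,\Delta_k)$. By
Lemma~\ref{HM}, $\Rep_k$ is covered by the sets $P_k\cdot L(\xi)$ with
$\|\xi\|\le1$ and $\tau(\theta\xi)\le-c$. There are only finitely many of them, so
one has positive measure. Proposition~\ref{transfer} now shows that
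\[
\|u\mu(T)u^*+\theta\|_1\ge s(F_{u\cdot T}+\beta_\theta)\ge c
\]
for all $T\in\Rep(M)$ and $u\in U$. By \eqref{orbit} this says
$\dist(\nu,\Delta(M))\ge c$. The opposite inequality holds because
$\Delta_k\subset\Delta(M)$.

Finally, let $\kappa\in\Delta(M)$ and $\varepsilon>0$. For some $k$ there is a
$k$-step function $\nu$ with $\|\kappa-\nu\|_1<\varepsilon$. Then
$\dist(\nu,\Delta_k)<\varepsilon$, and so $\dist(\kappa,\Delta_k)<2\varepsilon$.
\end{proof}

\begin{remark}
The independence of $\Delta(M)$ from $M$ persists if the traces $\tau(e_i)$ are
arbitrary positive real numbers. Indeed, compressing $T$ by slightly smaller
projections of rational trace changes $\mu(T)$ arbitrarily little in $L^1$, and
Theorem~\ref{main} applies to the compression.
\end{remark}

\begin{thebibliography}{BCDLT}

\bibitem[BVW]{BVW} V. Baldoni, M. Vergne, M. Walter, \emph{Horn inequalities and
quivers}, arXiv:1804.00431.

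\bibitem[BCDLT]{BCDLT} H. Bercovici, B. Collins, K. Dykema, W. S. Li, D. Timotin,
\emph{Intersections of Schubert varieties and eigenvalue inequalities in an
arbitrary finite factor}, J. Funct. Anal. \textbf{258} (2010), 1579--1627.

\bibitem[BL01]{BL01} H. Bercovici, W. S. Li, \emph{Inequalities for eigenvalues of
sums in a von Neumann algebra}, Oper. Theory Adv. Appl. \textbf{127} (2001),
113--126.

\bibitem[BL06]{BL06} H. Bercovici, W. S. Li, \emph{Eigenvalue inequalities in an
embeddable factor}, Proc. Amer. Math. Soc. \textbf{134} (2006), 75--80.

\bibitem[CS]{CS} R. Coifman, S. Semmes, \emph{Interpolation of Banach spaces,
Perron processes, and Yang--Mills}, Amer. J. Math. \textbf{115} (1993), 243--278.

\bibitem[CD08]{CD08} B. Collins, K. Dykema, \emph{A linearization of Connes'
embedding problem}, New York J. Math. \textbf{14} (2008), 617--641.

\bibitem[CD09]{CD09} B. Collins, K. Dykema, \emph{On a reduction procedure for
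Horn inequalities in finite von Neumann algebras}, Oper. Matrices \textbf{3}
(2009), 1--40; arXiv:0711.3930.

\bibitem[Di]{Dix} J. Dixmier, \emph{Quelques propri\'et\'es des suites centrales
dans les facteurs de type $\mathrm{II}_1$}, Invent. Math. \textbf{7} (1969),
215--225.

\bibitem[Ek]{Eke} I. Ekeland, \emph{On the variational principle}, J. Math. Anal.
Appl. \textbf{47} (1974), 324--353.

\bibitem[FK]{FK} B. Fuglede, R. Kadison, \emph{Determinant theory in finite
factors}, Ann. of Math. \textbf{55} (1952), 520--530.

\bibitem[HH]{HH} P. Heinzner, A. Huckleberry, \emph{K\"ahlerian potentials and
convexity properties of the moment map}, Invent. Math. \textbf{126} (1996),
65--84.

\bibitem[HN]{HN} F. Hiai, Y. Nakamura, \emph{Distance between unitary orbits in
von Neumann algebras}, Pacific J. Math. \textbf{138} (1989), 259--294.

\bibitem[HiSa]{HiSa} H. Hirai, K. Sakabe, \emph{Gradient descent for unbounded
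convex functions on Hadamard manifolds and its applications to scaling problems},
Proc. FOCS 2024.

\bibitem[JNVWY]{JNVWY} Z. Ji, A. Natarajan, T. Vidick, J. Wright, H. Yuen,
\emph{$\mathrm{MIP}^*=\mathrm{RE}$}, arXiv:2001.04383.

\bibitem[KLM]{KLM} M. Kapovich, B. Leeb, J. Millson, \emph{Convex functions on
symmetric spaces, side lengths of polygons and the stability inequalities for
weighted configurations at infinity}, J. Differential Geom. \textbf{81} (2009),
297--354.

\bibitem[Kin]{King} A. King, \emph{Moduli of representations of
finite-dimensional algebras}, Quart. J. Math. Oxford \textbf{45} (1994), 515--530.

\bibitem[Kir]{Kir} F. Kirwan, \emph{Convexity properties of the moment mapping,
III}, Invent. Math. \textbf{77} (1984), 547--552.

\bibitem[Kis]{Kis} C. Kiselman, \emph{The partial Legendre transformation for
plurisubharmonic functions}, Invent. Math. \textbf{49} (1978), 137--148.

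\bibitem[Ne]{Ness} L. Ness, \emph{A stratification of the null cone via the moment
map}, with an appendix by D.~Mumford, Amer. J. Math. \textbf{106} (1984),
1281--1329.

\bibitem[Ro]{Ros} M. Rosenblum, \emph{Vectorial Toeplitz operators and the
Fej\'er--Riesz theorem}, J. Math. Anal. Appl. \textbf{23} (1968), 139--147.

\bibitem[Sc]{Sch} A. Schofield, \emph{General representations of quivers}, Proc.
London Math. Soc. \textbf{65} (1992), 46--64.

\bibitem[Si]{Sim} C. Simpson, \emph{Constructing variations of Hodge structure
using Yang--Mills theory and applications to uniformization}, J. Amer. Math. Soc.
\textbf{1} (1988), 867--918.

\bibitem[Th]{Tho} A. C. Thompson, \emph{On certain contraction mappings in a
partially ordered vector space}, Proc. Amer. Math. Soc. \textbf{14} (1963),
438--443.

\bibitem[UY]{UY} K. Uhlenbeck, S.-T. Yau, \emph{On the existence of
Hermitian--Yang--Mills connections in stable vector bundles}, Comm. Pure Appl.
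Math. \textbf{39} (1986), S257--S293.

\bibitem[WDGC]{WDGC} M. Walter, B. Doran, D. Gross, M. Christandl,
\emph{Entanglement polytopes: multiparticle entanglement from single-particle
information}, Science \textbf{340} (2013), 1205--1208.

\bibitem[WM]{WM} N. Wiener, P. Masani, \emph{The prediction theory of multivariate
stochastic processes, I}, Acta Math. \textbf{98} (1957), 111--150.

\end{thebibliography}

\end{document}
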